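\documentclass[amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Stability of three-dimensional solitons at arbitrary L\'{e}vy index in the fractional nonlinear Schr\"{o}dinger equation with exponential saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze rigorously the stability of three-dimensional ground states of the fractional nonlinear Schr\"{o}dinger equation with exponential saturating nonlinearity. They exist for every L\'{e}vy index $0<\alpha<2$ and every frequency $0<\lambda<1$, and their stability has been examined numerically for two values of $\alpha$. We prove that every ground state is orbitally stable when $\alpha(1-\lambda)$ is sufficiently small. Stable solitons therefore exist for all $\alpha$, and for small $\alpha$ the whole family is stable. For $\alpha\geq1$, ground states with small $\lambda$ are linearly unstable. We also justify the Vakhitov-Kolokolov criterion, find explicit frequency intervals that contain stable solitons, and show that collapse is impossible.
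\end{abstract}

\maketitle

\section{Introduction}

Wave equations with fractional dispersion arise in quantum mechanics based on L\'{e}vy paths \cite{Laskin} and in nonlinear optics \cite{Malomed}. Their linear part is the operator $A=(-\Delta)^{\alpha/2}$ with Fourier symbol $k^{\alpha}$. In three dimensions (3D), for a L\'{e}vy index $0<\alpha<2$,
\begin{equation}
Av(x)=\mathrm{P.V.}\!\int[v(x)-v(y)]J(x-y)\,d^3y,\qquad
J(x)=\frac{c_\alpha}{|x|^{3+\alpha}},\qquad
c_\alpha=\frac{\Gamma(2+\alpha)}{2\pi^2}\sin\frac{\pi\alpha}{2}.
\label{lap}
\end{equation}

In the fractional nonlinear Schr\"{o}dinger (NLS) equation with cubic nonlinearity, lowering $\alpha$ destabilizes solitons, and even one-dimensional ones collapse for $\alpha\leq1$ \cite{Klein}. The rigorous theory for power nonlinearities rests on the nondegeneracy theorems of Frank, Lenzmann and Silvestre \cite{FL,FLS}, which allow the Vakhitov-Kolokolov (VK) criterion \cite{VK,Weinstein,GSS} to be applied (see also \cite{HS}). Li and Song \cite{LS} extended these theorems to certain convex nonlinearities. In several dimensions the proofs need a monotone potential in the linearized operator, and saturation destroys this property. Jiang, Zeng and Zhou \cite{JZZ} recently obtained uniqueness and nondegeneracy for saturable nonlinearities, but in one dimension. For general nonlinearities in higher dimensions, existence is known at fixed frequency \cite{CW,BKS} and at fixed norm \cite{CGT}. The sign of the VK slope is a separate problem. For $\alpha=2$ and competing powers it is studied in \cite{LRN,Hajaiej}.

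Exponential saturation appears in the theory of Langmuir waves, where it supports stable 3D solitons for $\alpha=2$ \cite{Laedke}. Lashkin and Cheremnykh \cite{LC} proposed the fractional version of this model. They computed its ground states for $\alpha=1.2$ and $\alpha=1.9$, found a positive VK slope above a critical frequency, and observed stable evolution there. They left open the validity of the VK criterion and the value of $\alpha$ at which the solitons lose stability.

In this paper we settle both questions analytically. For ground states with frequency $0<\lambda<1$ we prove the following.

(i) \emph{For each $\alpha_0<2$ there is $\varepsilon_0>0$ such that every ground state with}
\begin{equation}
0<\alpha\leq\alpha_0,\qquad \alpha(1-\lambda)\leq\varepsilon_0
\label{region}
\end{equation}
\emph{is nondegenerate, has a positive VK slope and is orbitally stable. In particular, for sufficiently small $\alpha$ all ground states are stable.}

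(ii) \emph{For all $0<\alpha<2$ and $0<\eta<1$ there is an orbitally stable ground state with}
\begin{equation}
\eta<\lambda<\eta+\frac{\alpha(1-\eta)}{3+\alpha}.
\label{window}
\end{equation}

(iii) \emph{For each $1\leq\alpha<2$, all ground states with sufficiently small $\lambda$ are linearly unstable.}

Statement (i) is the main result. It shows that, contrary to the cubic case, a small L\'{e}vy index removes the unstable part of the family.

Section II introduces the model and excludes collapse. Section III collects the properties of ground states. The VK criterion and (ii) are established in Sec. IV, statement (i) in Sec. V, and (iii) in Sec. VI. Section VII summarizes the results and their limitations.

\section{Model equation}

The equation of Ref.~\cite{LC} is
\begin{equation}
i\psi_t-A\psi+f(\psi)=0,\qquad f(\psi)=(1-e^{-|\psi|^2})\psi,\qquad x\in\mathbb{R}^3.
\label{main}
\end{equation}
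We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $\mathcal{H}^s$ for the Sobolev spaces, and put
\begin{equation}
N=\int|\psi|^2,\qquad K=\langle\psi,A\psi\rangle,\qquad P=\int(1-e^{-|\psi|^2}),\qquad H=K-N+P.
\end{equation}

The function $f$ is globally Lipschitz with constant less than $3/2$, so Picard iteration gives a unique global solution in $L^2$. By Eq.~(\ref{lap}), $K(f(\psi))\leq\frac94K(\psi)$, and hence the flow preserves $\mathcal{H}^{\alpha/2}$. The norm $N$ and the Hamiltonian $H$ are conserved. Indeed, this holds for the Fourier-truncated equation, whose solutions converge in $L^2$. In the limit $N$ is constant and $H(t)\leq H(0)$, and time reversal gives equality.

Since $K\leq H+N$, the H\"{o}lder and Sobolev inequalities give, for any ball $B_\rho$ of radius $\rho$ and all $t$,
\begin{equation}
\int_{B_\rho}|\psi|^2\leq C\rho^\alpha(H+N).
\end{equation}
Thus the norm never concentrates at a point. If $\psi(0)\in\mathcal{H}^\alpha$, then also
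\[
\|\psi(t+h)-\psi(t)\|_2\leq e^{3|t|/2}\|\psi(h)-\psi(0)\|_2=O(h).
\]
So $\psi_t$ and $A\psi$ are bounded in $L^2$ on finite time intervals, and for $\alpha>3/2$ the amplitude stays finite as well. The growth reported for $\alpha=1.9$ in Fig.~8 of Ref.~\cite{LC} therefore cannot end in a finite-time singularity.

\section{Three-dimensional soliton}

A soliton $\psi=u(x)e^{i\lambda t}$ satisfies
\begin{equation}
Au+\lambda u=f(u).
\label{stat}
\end{equation}
Throughout, $\mu=1-\lambda$ and $\tau=u^2$. The action is $S_\lambda=H+\lambda N=K-T$, where $T=\mu N-P$. Its stationarity under multiplication and dilation of $u$ gives
\begin{equation}
K=\mu N-\int\tau e^{-\tau},\qquad \Big(1-\frac\alpha3\Big)K=\mu N-P.
\label{poh}
\end{equation}
Hence $\lambda<1$, and the action of a soliton is
\begin{equation}
S=\frac{\alpha K}{3}=\int w(\tau),\qquad w(\tau)=1-(1+\tau)e^{-\tau}.
\label{action}
\end{equation}
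The function $w$ is comparable to $\min(\tau^2,1)$.

A ground state is a positive, radially decreasing solution that minimizes $K$ at fixed $T$. Equivalently, it has the least action
\begin{equation}
S(\lambda)=\min_{T(v)>0}\max_{R>0}S_\lambda\big(v(\cdot/R)\big)
=\min_{T(v)>0}\frac\alpha3K(v)\left[\frac{(1-\alpha/3)K(v)}{T(v)}\right]^{(3-\alpha)/\alpha}.
\label{least}
\end{equation}
For $0<\lambda<1$ the nonlinearity satisfies the Berestycki-Lions conditions. Ground states therefore exist, and they are smooth, strictly decreasing and of order $|x|^{-3-\alpha}$ at infinity \cite{CW,BKS,CGT}. We do not assume uniqueness.

We call $u$ orbitally stable if solutions that start sufficiently close to $u$ in $\mathcal{H}^{\alpha/2}$ remain for all time in any prescribed neighborhood of the orbit $\{e^{i\theta}u(\cdot-y)\}$. We call it linearly unstable if the linearized equation has an exponentially growing mode. For $\psi=(u+a_1+ia_2)e^{i\lambda t}$ that equation is $\partial_ta_1=L_-a_2$, $\partial_ta_2=-La_1$, where
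\begin{equation}
L=A+\lambda-f'(u),\qquad L_-=L+2\tau e^{-\tau},\qquad f'(u)=1-(1-2\tau)e^{-\tau}.
\end{equation}
Note that $0\leq f'(u)\leq3u$. We write $Q(\phi,\zeta)=\langle\phi,L\zeta\rangle$ and $Q(\phi)=Q(\phi,\phi)$.

Let $z=-x\cdot\nabla u\geq0$, so that $\langle z,u\rangle=3N/2$. The relation $\nabla u=(A+\lambda)^{-1}[f'(u)\nabla u]$ gives $\nabla u=O(|x|^{-3-\alpha})$, so $z\in L^2$. From Eq.~(\ref{stat}) and its dilations,
\begin{equation}
Lu=-2\tau e^{-\tau}u,\qquad Lz=-\alpha Au=-\alpha(\mu-e^{-\tau})u.
\label{Luz}
\end{equation}
In particular $z\in\mathcal{H}^\alpha$. Integration by parts gives $Q(z)=-\frac32(3-\alpha)S$ and $Q(u,z)=-3S$. Thus, for real $\beta$,
\begin{equation}
Q(z-\beta u)=6(\beta-\beta_0)S-2\beta^2\int\tau^2e^{-\tau},\qquad \beta_0=\frac{3-\alpha}{4}.
\label{gram}
\end{equation}

Both $L$ and $L_-$ have essential spectrum $[\lambda,\infty)$. Since $L_-u=0$ and $u>0$, the operator $L_-$ is strictly positive on $u^\perp$. The minimizing property of $u$ makes $Q$ nonnegative on a hyperplane, while $Q(u)<0$. So $L$ has exactly one negative eigenvalue, and its eigenfunction is radial. On the orthogonal complement of the radial functions, the kernel of $L$ is spanned by the $\partial_ju$. This is the Perron-Frobenius argument of \cite{FLS,LS}, which uses only that $u$ decreases. We call $u$ nondegenerate if $L$ has no radial zero mode.

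\section{Vakhitov-Kolokolov criterion}

We first show that \emph{a radial zero mode of $L$ cannot be orthogonal to $u$}. Such a mode $v$ belongs to the second radial eigenvalue. For a bounded radial potential, a second radial eigenfunction below the essential spectrum changes sign at most twice (\cite{FLS}, Sec.~5). The sharper bound of one sign change requires a monotone potential, whereas $f'(u)$ has a maximum at $\tau=3/2$. We compensate by adding a third orthogonality relation to the two used in \cite{FL,FLS}.

If $v\perp u$, then by Eq.~(\ref{Luz}) $v$ is orthogonal to $ue^{-\tau}q(\tau)$ for every $q$ in the span of $1$, $\tau$ and $e^\tau$. According to whether $v$ changes sign zero, one or two times, take $q=1$, $q=\tau-\tau_1$, or $e^\tau$ minus a chord. Since $\tau$ strictly decreases with $|x|$, the sign changes of $q$ can be placed at those of $v$. Then $vq$ has one sign, which contradicts orthogonality.

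Next we recall two standard implications. First, if
\begin{equation}
Q(\phi)>0\quad\text{for all radial }\phi\perp u,\ \phi\neq0,
\label{pos}
\end{equation}
then the Hessian of the $C^2$ functional $S_\lambda$ is coercive on the complement of $u$, $iu$ and $\partial_ju$. With the conservation laws of Sec.~II this gives orbital stability \cite{Weinstein,GSS}.

Second, if $Q$ takes a negative value on $u^\perp$, then $u$ is linearly unstable \cite{VK}. To see this, minimize $Q$ over $\phi\perp u$ with $\langle\phi,L_-^{-1}\phi\rangle=1$. On this set $Q(\phi)\geq\langle\phi,L_-\phi\rangle-\langle\phi,L_-\phi\rangle^{1/2}$, so minimizing sequences are bounded. By weak lower semicontinuity the negative infimum $-\gamma^2$ is attained. The minimizer satisfies $L_-L\phi=-\gamma^2\phi$ and gives a mode with growth rate $\gamma$.

If a radial zero mode $v$ exists, then $\langle v,u\rangle\neq0$, so some $u-cv$ lies in $u^\perp$. Since $Q(u-cv)=Q(u)<0$, the soliton is unstable. Otherwise, apply the analytic implicit function theorem to $u=(A+\lambda)^{-1}f(u)$ in the radial part of $L^2\cap L^\infty$. It gives a locally unique analytic branch with $L\partial_\lambda u=-u$. Hence $u^\perp$ is the $Q$-orthogonal complement of $\partial_\lambda u$, and $Q(\partial_\lambda u)=-\frac12dN/d\lambda$.

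Since $Q$ has exactly one negative direction, we obtain the criterion for all $0<\alpha<2$. \emph{A degenerate ground state is linearly unstable. A nondegenerate one is orbitally stable if $dN/d\lambda>0$ and linearly unstable if $dN/d\lambda<0$. Condition (\ref{pos}) is equivalent to nondegeneracy together with $dN/d\lambda>0$.}

We now prove (ii). We combine the compactness method \cite{CL} with analyticity of $N(\lambda)$, which was used for local equations in \cite{LRN,GL}. Let $E(n)$ be the infimum of $H$ at $N=n$. By dilation,
\begin{equation}
\frac{E(n)}{n}=\inf_{N(v)=1}\big[n^{-\alpha/3}K(v)+P(v)-1\big].
\label{En}
\end{equation}
This is concave in $n^{-\alpha/3}$, hence continuous. It tends to $-1$ as $n\to\infty$, because $P(v)$ can be arbitrarily small. It vanishes for small $n$, because $N-P\leq\int|v|^{2+2\alpha/3}\leq CKN^{\alpha/3}$. We can therefore choose $n$ with $E(n)=-\eta n$.

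A minimizing sequence $v_j$ with a nonzero weak limit $v$ converges strongly. Indeed, $H(v_j)=H(v)+H(v_j-v)+o(1)$ by the Brezis-Lieb lemma. If $N(v)<n$, dilation to the norm $n$ gives $H(v)>-\eta N(v)$ and $H(v_j-v)\geq-\eta N(v_j-v)$, a contradiction. So $v_j\to v$ in $L^2$, and then $K(v_j)\to K(v)$.

A symmetric decreasing minimizing sequence cannot tend weakly to zero, since then $N-P\to0$. Hence the set $\mathcal{M}$ of symmetric decreasing minimizers is nonempty and compact. By the strict rearrangement inequality \cite{FS}, every minimizer lies on the orbit of an element of $\mathcal{M}$.

Each $u\in\mathcal{M}$ satisfies Eqs.~(\ref{stat}) and (\ref{poh}) with some multiplier $\lambda$. These give $\lambda=\eta+\alpha K/(3n)$ and $0<K<(1-\lambda)n$, and Eq.~(\ref{window}) follows. Any $v$ can be dilated to the norm $n$, so the maximum in Eq.~(\ref{least}) is at least $E(n)+\lambda n=S_\lambda(u)$. Thus $u$ is a ground state (cf.~\cite{JL}). It is nondegenerate, because $Q\geq0$ on $u^\perp$.

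The set $\mathcal{M}$, which by elliptic regularity is also compact in $L^\infty$, is finite. Otherwise take an accumulation point with the largest $\lambda$. On its analytic branch the zeros of $N-n$ accumulate, so $N\equiv n$ and $dH=-\lambda\,dN=0$. The whole local branch then lies in $\mathcal{M}$, contrary to the choice of $\lambda$.

Finally, suppose that $u\in\mathcal{M}$ is not orbitally stable. Then solutions starting arbitrarily close to $u$ reach a fixed small distance from its orbit. After translation, phase rotation and normalization, their values at those times form a minimizing sequence with a nonzero weak limit. The limit is a minimizer at that distance from the orbit, which is impossible since $\mathcal{M}$ is finite. This proves (ii).

\section{Stability region}

We prove Eq.~(\ref{pos}) when $\varepsilon=\alpha\mu$ is small. The soliton then has a saturated core bounded by a thin layer. We show that a perturbation violating Eq.~(\ref{pos}) can be chosen to shift this layer almost rigidly, and that such a shift is incompatible with Eq.~(\ref{gram}).

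In this section $\lesssim$ and $\asymp$ involve constants that depend only on $\alpha_0$, and $o(1)$ is uniform as $\varepsilon\to0$. We use
\begin{equation}
c_\alpha\asymp\alpha,\qquad |\ln(4\pi c_\alpha/\alpha)|\lesssim\alpha,\qquad \|v\|_{6/(3-\alpha)}^2\leq C^\alpha K(v).
\label{const}
\end{equation}
The last bound holds because the sharp Sobolev constant \cite{Lieb} is smooth and positive for $0\leq\alpha\leq2$ and equals one at $\alpha=0$.

We measure $x$ in units of $\mu^{-1/\alpha}$ and divide $L$ by $\mu$. All integrals, including $S=\int w$, now refer to the rescaled profile. Then
\begin{gather}
Au=g(u)\equiv\Big(1-\frac{e^{-\tau}}{\mu}\Big)u,\qquad L=A-g'(u),\qquad Lu=-\frac{2\tau e^{-\tau}}{\mu}u,\qquad Lz=-\alpha g(u),
\label{resc}\\
N-K=\frac1\mu\int\tau e^{-\tau},\qquad \Big(1-\frac\alpha3\Big)K=N-\frac P\mu,\qquad S=\frac{\varepsilon K}{3}.
\label{poh2}
\end{gather}

\subsection{Size of the soliton}

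Fix a smooth bump $\chi_0\geq0$ supported in the unit ball $B_1$, and let $v$ be its multiple with $N(v)=4|B_1|/\varepsilon$. Then $N(v)-P(v)/\mu\geq(1-\alpha/4)N(v)$, and $K(v)\leq C^\alpha N(v)$ by Jensen's inequality. The rescaled form of Eq.~(\ref{least}) gives $K(u)\lesssim1/\varepsilon$.

For the opposite bound put $\theta=\alpha/(3-\alpha)$. Then
\[
\tau-\frac{1-e^{-\tau}}{\mu}\leq\tau\Big(1-\frac{1}{\mu+\mu\tau}\Big)\leq\tau(2\varepsilon\tau)^\theta .
\]
For $\theta\leq1$ the last step follows from $y/(1+y)\leq(\theta y)^\theta$ with $y=\mu\tau$. For $\theta>1$ we have $\mu\leq\varepsilon\leq1/2$, and the bracket is positive only if $2\mu\tau>1$. Equations (\ref{const}) and (\ref{poh2}) now give $(1-\alpha/3)K\leq(2\varepsilon)^\theta(C^\alpha K)^{1+\theta}$. Therefore
\begin{equation}
K\asymp\varepsilon^{-1},\qquad S\asymp1,\qquad |\{u>\tfrac12\}|\lesssim1,\qquad \int_{u>1/2}u^2\lesssim\varepsilon^{-1}.
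\label{size}
\end{equation}

We next show that
\begin{equation}
\int_{k<1}k^{-1}|\hat u|^2\,d^3k\lesssim\varepsilon^{-1}.
\label{low}
\end{equation}
For $\lambda\geq1/2$, integration of $Au=g(u)$ gives $\int ue^{-\tau}=\mu\int u$. Hence $\int_{u\leq1/2}u\leq\frac12e^{1/4}\int u$, and Eq.~(\ref{size}) yields $\|u\|_1\lesssim\varepsilon^{-1/2}$. This implies Eq.~(\ref{low}). For $\lambda<1/2$ we have $\alpha<2\varepsilon$ and $|\hat u|\leq2k^{-\alpha}|\widehat{f(u)}|$. Since $f(u)\leq\min(u^3,u)$, Eqs.~(\ref{action}) and (\ref{size}) give $\|f(u)\|_{4/3}\lesssim\varepsilon^{-1/2}$. Then Eq.~(\ref{low}) follows from the Hausdorff-Young and Cauchy-Schwarz inequalities.

For $k<1$ we have $1-k^\alpha\leq\alpha/k$, so $N-K\lesssim\alpha/\varepsilon=1/\mu$. Thus $N\asymp\varepsilon^{-1}$ and $\int\tau e^{-\tau}\lesssim1$.

By Eq.~(\ref{const}) there is a fixed $r>0$ with $\int_{|y|>r}J\geq1+\alpha$. At the maximum of $u$,
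\[
u(0)\geq Au(0)\geq(1+\alpha)u(0)-C\alpha\|u\|_2,
\]
so $u(0)\lesssim\varepsilon^{-1/2}$. Together with the preceding bounds this gives
\begin{equation}
N\asymp\varepsilon^{-1},\qquad \int_{u\leq1}u^2\lesssim1,\qquad u(0)\asymp\varepsilon^{-1/2},\qquad \int_{u>1}u\gtrsim\varepsilon^{-1/2}.
\label{core}
\end{equation}

\subsection{Width of the transition layer}

Put $\ell=\ln(1/\varepsilon)$ and $b=\alpha^{1/3}/\ell$. Consider the spherical shells
\[
D_0=\{b\leq u<1\},\qquad D_j=\{j\leq\tau<j+1\}\quad(1\leq j\leq2\ell),\qquad D=\bigcup_{j\geq0}D_j .
\]
We claim that their widths $\delta_j$ satisfy
\begin{equation}
\delta_j^{1+\alpha}\lesssim e^{j}\varepsilon^{7/6},\qquad \delta_j\lesssim\varepsilon^{1/5}.
\label{thin}
\end{equation}
It suffices to prove this for $\rho=\frac12\min(\delta_j,1)$, and we may assume $\rho\geq\varepsilon^2$. Let $\chi=\chi_0((x-x_0)/\rho)$ be supported in the shell. Splitting Eq.~(\ref{lap}) for $\chi_0$ at $|x-y|=3$, using Eq.~(\ref{const}) and rescaling, we find
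\begin{equation}
|A\chi-\rho^{-\alpha}\chi|\lesssim\alpha\rho^{-\alpha}\Big(1+\frac{|x-x_0|}{\rho}\Big)^{-3-\alpha},\qquad |A\chi-\chi|\lesssim\alpha\ell\rho^{-\alpha}.
\label{bump}
\end{equation}
The second bound uses $\rho^{-\alpha}-1\leq\alpha\rho^{-\alpha}\ln(1/\rho)$. The stationary equation gives
\begin{equation}
\int\chi ue^{-\tau}=\mu\int u(\chi-A\chi).
\label{test}
\end{equation}

Let $j\geq1$. The form $Q$ is nonnegative on the odd function $\chi(x)-\chi(-x)$. Since $L=A-1-(2\tau-1)e^{-\tau}/\mu$, Eq.~(\ref{bump}) gives
\begin{equation}
je^{-j}\lesssim\varepsilon\ell\rho^{-\alpha}.
\label{odd}
\end{equation}
So the left side of Eq.~(\ref{test}) is $O(\varepsilon\ell\rho^{3-\alpha})$. On the right side, the support of $\chi$ contributes $O(\varepsilon\ell^{3/2}\rho^{3-\alpha})$. Off the support $-A\chi=J*\chi>0$, and $J*\chi\gtrsim\alpha\rho^3$ where $u>1$. By Eq.~(\ref{core}) this region contributes at least a constant times $\varepsilon^{1/2}\rho^3$. Hence $\rho^2\leq\rho^\alpha\lesssim\varepsilon^{1/2}\ell^{3/2}$. Combining this with Eq.~(\ref{odd}) gives Eq.~(\ref{thin}).

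Let $j=0$, and let $r_1\lesssim1$ be the radius at which $u=1$. In the ball $|x|<r_1$ we have $Au\leq u(0)$ and $A(r_1^2-|x|^2)_+^{\alpha/2}=\Gamma(2+\alpha)>1$ \cite{Getoor}. By the maximum principle,
\[
u(x)\leq1+u(0)(r_1^2-|x|^2)_+^{\alpha/2}\leq1+C\varepsilon^{-1/2}|x-x_0|^{\alpha/2}.
\]
In Eq.~(\ref{test}) use $\chi\leq\rho^{-\alpha}\chi$ and the first bound in Eq.~(\ref{bump}). Estimate $u$ by the last inequality for $|x-x_0|<1$, and by its $L^2$ norm elsewhere. After division by $\rho^3$,
\[
b\lesssim\ell\varepsilon\rho^{-\alpha}+\ell(\varepsilon\rho^{-\alpha})^{1/2}+\varepsilon^{1/2}.
\]
Since $\alpha\geq\varepsilon$, the last term is $o(b)$, and so $\rho^\alpha\lesssim\varepsilon\ell^4\alpha^{-2/3}$. For $\alpha\geq1/4$ this gives $\rho^{1+\alpha}\leq(\rho^\alpha)^{3/2}\lesssim\varepsilon^{3/2}\ell^6$. For $\alpha<1/4$ it gives $\rho^{1+\alpha}\leq(\rho^\alpha)^5\lesssim\varepsilon^{5/3}\ell^{20}$. Both imply Eq.~(\ref{thin}).

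The total width of $D$ is therefore $o(1)$. Also $1\lesssim S\leq|\{u\geq b\}|+Cb^2$, so $|x|\asymp1$ throughout $D$. It follows that
\begin{equation}
\int_{D_0}z=4\pi\int_{b\leq u(r)<1}r^3|u'(r)|\,dr\gtrsim1.
\label{zmass}
\end{equation}
For $y\in D$ with $|y|=r'$, the mean of $J(x-y)$ over a sphere $|x|=r$ contained in $D_0$ is
\begin{equation}
c_\alpha\frac{|r-r'|^{-1-\alpha}-(r+r')^{-1-\alpha}}{2(1+\alpha)rr'}\gtrsim\alpha\varepsilon^{-7/6}e^{-\tau(y)}.
\label{mean}
\end{equation}
Here we used $(\delta_0+\dots+\delta_j)^{1+\alpha}\lesssim e^j\varepsilon^{7/6}$, which follows from Eq.~(\ref{thin}) by summing a geometric series.

\subsection{Positivity of the second variation}

Suppose that Eq.~(\ref{pos}) fails. Introduce the bounded positive weight
\[
p=\Big(\alpha+\frac{2\tau e^{-\tau}}{\mu}\Big)\frac{u}{u+z}.
\]
Then $(L+p)(u+z)=\alpha e^{-\tau}u/\mu>0$. An operator with a positive supersolution is nonnegative, so $L+p\geq0$. By continuity there is $\nu\in[0,1]$ for which the infimum of the form of $L+\nu p$ over normalized radial functions in $u^\perp$ is zero. It is attained, since the essential spectrum is positive. We obtain a nonzero radial $\phi\in\mathcal{H}^\alpha$ with
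\begin{equation}
(L+\nu p)\phi=-\kappa u,\qquad \phi\perp u,\qquad Q(\phi)\leq0.
\label{phi}
\end{equation}
Define
\[
m_j=\int\tau^je^{-\tau}u\phi,\qquad X=\int u|\phi|,\qquad Y=\int\tau e^{-\tau}u|\phi|,\qquad W=\varepsilon X+Y.
\]
Note that $\int p(u+z)|\phi|\leq2W/\mu$. Pairing Eq.~(\ref{phi}) with $u$ gives
\begin{equation}
|\kappa|N\leq\frac{2Y}{\mu}+\nu\int pu|\phi|,\qquad\text{hence}\qquad|\kappa|\lesssim\alpha W.
\label{kappa}
\end{equation}

Our tool is Kato's inequality with its nonlocal remainder. Let $v,\zeta\in\mathcal{H}^\alpha$ be real with $\zeta\geq0$, and let $\sigma(x)=\pm1$ satisfy $\sigma v=|v|$. Then
\begin{equation}
\int\sigma(\zeta Av-vA\zeta)=2\iint_{\sigma(x)\neq\sigma(y)}\zeta(x)|v(y)|J(x-y)\,d^3x\,d^3y\geq0.
\label{kato}
\end{equation}
For $J$ cut off near the origin, this follows by exchanging $x$ and $y$. The cutoff is removed by $L^2$ convergence on the left and monotone convergence on the right. Potentials cancel on the left, so $A$ may be replaced by $L$. We apply Eq.~(\ref{kato}) three times.

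\emph{The tail.} We claim that
\begin{equation}
\int_{u<b}u|\phi|\lesssim bW/\alpha .
\label{tail}
\end{equation}
Let $G=(\mu A+\lambda)^{-1}$, so that $\mu L=G^{-1}-f'(u)$. For $0\leq h\in L^2$, Eq.~(\ref{kato}) with $v=\phi$ and $\zeta=Gh$ gives
\begin{equation}
\int h|\phi|\leq\int(Gh)\big[f'(u)|\phi|+\mu|\kappa|u\big].
\label{dual}
\end{equation}

For $\lambda\geq1/2$, let $h$ increase to $1$ and use $Gh\leq1/\lambda$. This gives $\int(\lambda-f'(u))|\phi|\leq\mu|\kappa|\|u\|_1$. We have $\lambda-f'(u)\geq1/4$ for $u\leq1/4$, and $f'(u)-\lambda\leq4u(\mu+2\tau e^{-\tau})$ for $u>1/4$. Hence
\[
\int_{u\leq1/4}|\phi|\lesssim\mu X+Y+\varepsilon^{1/2}W\lesssim W/\alpha,
\]
which implies Eq.~(\ref{tail}).

For $\lambda<1/2$, take $h=u\mathbf{1}_{\{u<b\}}$, so that $\|h\|_2\lesssim1$. The kernel of $G$ is at most that of $2A^{-1}$, which is $O(\alpha|x|^{\alpha-3})$. Splitting the convolution at distance one gives $Gh\lesssim b+\alpha\lesssim b$. Also $\|Gu\|_2\lesssim\varepsilon^{-1/2}$ by Eqs.~(\ref{low}) and (\ref{core}). The right side of Eq.~(\ref{dual}) is thus $O(bX+\alpha\varepsilon^{-1/2}W)$. Since $\alpha\asymp\varepsilon$ here, Eq.~(\ref{tail}) follows again.

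\emph{The core.} Take $v=\phi$ and $\zeta=u$. By Eq.~(\ref{kappa}), the left side of Eq.~(\ref{kato}) is
\[
-\kappa\int\sigma u^2-\nu\int pu|\phi|+\frac{2Y}{\mu}\leq\frac{4Y}{\mu}.
\]
For $x,y$ in the ball $B=\{u\geq b\}$ we have $J(x-y)\gtrsim\alpha$. Choose the sign $s$ so that $B\cap\{\sigma=s\}$ carries at least half of $\int_Bu\gtrsim\varepsilon^{-1/2}$. Then
\[
\varepsilon\int_{B\cap\{\sigma=-s\}}u|\phi|\lesssim\varepsilon^{1/2}\int_{B\cap\{\sigma=-s\}}|\phi|\lesssim Y .
\]
Since $\phi\perp u$, we have $X=2\int_{\sigma=-s}u|\phi|$. With Eq.~(\ref{tail}) this gives $\varepsilon X\lesssim Y+bW$. As $b=o(1)$,
\begin{equation}
W\lesssim Y.
\label{WY}
\end{equation}

\emph{The layer.} Let $c$ be a median of $\phi/z$ on $D_0$ with respect to the measure $z\,d^3x$. Take $v=\phi-cz$ and $\zeta=z$. Choose $\sigma$ radial, with its values on $\{v=0\}$ assigned so that each sign occupies half of this measure. The terms containing $c$ cancel on the left side of Eq.~(\ref{kato}), which becomes
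\[
\int\sigma\big[-\kappa uz-\nu pz\phi+\alpha g(u)\phi\big]\lesssim\frac1\mu\Big(W+\alpha\int e^{-\tau}u|\phi|\Big)\lesssim\frac{\ell^2W}{\mu}.
\]
In the last step we used Eq.~(\ref{tail}) for $u<b$, and $\alpha/\tau\lesssim\ell^2$ for $u\geq b$. On the right side keep only $x\in D_0$ and $y\in D$, and use Eqs.~(\ref{zmass}) and (\ref{mean}). The result is
\begin{equation}
\int_De^{-\tau}|\phi-cz|\lesssim\ell^2\varepsilon^{1/6}W.
\label{rigid}
\end{equation}

We can now finish the proof. Replacing $\phi$ by $-\phi$ if necessary, assume $c\geq0$. The negative part of $\phi$ then satisfies $\phi_-\leq|\phi-cz|$. Treat the regions $D$, $\{u<b\}$ and $\{\tau>2\ell\}$ by Eq.~(\ref{rigid}), Eq.~(\ref{tail}) and $X\leq W/\varepsilon$, respectively. With Eq.~(\ref{WY}) this gives
\[
\int(\alpha+\tau)e^{-\tau}u\phi_-\lesssim\Big(\ell^{7/2}\varepsilon^{1/6}+b+\frac{b^3}{\alpha}+\ell\varepsilon\Big)W=o(Y).
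\]
Hence $m_1=Y-o(Y)$ and $\alpha m_0\geq-o(Y)$. Since $\beta_0>1/4$, for small $\varepsilon$ the number $\beta=-\alpha m_0/(2m_1)$ is less than $\beta_0$. By Eqs.~(\ref{gram}) and (\ref{resc}),
\[
Q(z-\beta u)<0,\qquad Q(\phi,z-\beta u)=\frac{\alpha m_0+2\beta m_1}{\mu}=0 .
\]
The form $Q$ has only one negative direction, so it is nonnegative on the $Q$-orthogonal complement of $z-\beta u$. As $Q(\phi)\leq0$, the Cauchy-Schwarz inequality for $Q$ shows that $\phi$ is $Q$-orthogonal to this complement too. Thus $L\phi=0$, which contradicts $Q(\phi,u)=-2m_1/\mu\neq0$.

This proves Eq.~(\ref{pos}), and statement (i) follows from Sec.~IV. In the original units, Eq.~(\ref{core}) also gives the norm and amplitude of the solitons in the region (\ref{region}):
\begin{equation}
N\asymp\alpha^{-1}(1-\lambda)^{-1-3/\alpha},\qquad u(0)\asymp[\alpha(1-\lambda)]^{-1/2}.
\end{equation}

\section{Instability region}

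We return to the original units and fix $1\leq\alpha<2$. Constants may now depend on $\alpha$. By Sec.~IV, to prove (iii) it suffices to exclude a sequence of ground states with $\lambda\to0$ and $Q\geq0$ on $u^\perp$. Along such a sequence $S$ and $K$ are bounded, since $S(\lambda)$ is nondecreasing by Eq.~(\ref{least}).

The function $z-\frac32u$ is orthogonal to $u$, so Eq.~(\ref{gram}) gives
\[
\int\big[(3+\alpha)w(\tau)-3\tau^2e^{-\tau}\big]\geq0 .
\]
The integrand is bounded. Since $w\sim\tau^2/2$ at zero, it is at most $-cw(\tau)$ for $\tau\leq\tau_0$, with some $c,\tau_0>0$. The volume $V$ of the ball $\{\tau>\tau_0\}$ therefore satisfies $K\lesssim V$, while Sobolev's inequality gives $V\lesssim K^{3/(3-\alpha)}$. Hence $S\gtrsim1$ and $V\gtrsim1$.

Let $\alpha\geq3/2$. From Eq.~(\ref{poh}),
\[
\Big(1-\frac{2\alpha}{3}\Big)K+\lambda N=\int\big[\tau-2+(2+\tau)e^{-\tau}\big].
\]
The integrand vanishes at zero and has derivative $w>0$, so $\lambda N\gtrsim1$. Using $u$ as a trial function in Eq.~(\ref{least}) at frequency $\lambda/2$, we get
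\[
S(\lambda/2)\leq\Big(1+\frac{\lambda N}{2T}\Big)^{-(3-\alpha)/\alpha}S(\lambda)\leq(1-c')S(\lambda),\qquad c'>0 .
\]
This is impossible, since $S$ has a positive limit as $\lambda\to0$.

Let $1\leq\alpha<3/2$. Put $G=(A+\lambda)^{-1}$ and $M=\langle u,Gu\rangle$. Since $u=Gf(u)$ and $f(u)\gtrsim1$ on a fixed ball $B$,
\[
M\gtrsim\langle\mathbf{1}_B,G^3\mathbf{1}_B\rangle\to\infty,
\]
because $\int_{k<1}k^{-3\alpha}d^3k$ diverges for $\alpha\geq1$. As in Sec.~V, the bounds on $S$ and $K$ give $\|f(u)\|_{4/3}\lesssim1$. Splitting $N$ at an arbitrary wave number $k_0$,
\[
N^2\lesssim k_0^{-2\alpha}K^2+M\int_{k<k_0}k^{-\alpha}|\widehat{f(u)}|^2d^3k\lesssim k_0^{-2\alpha}+Mk_0^{3/2-\alpha}.
\]
Thus $N^2/M\to0$. The function $\phi=z-(3N/2M)Gu$ is orthogonal to $u$. We have $Q(Gu)\leq M$ and $Q(z,Gu)=-\alpha\langle Au,Gu\rangle\geq-\alpha N$. Therefore
\[
Q(\phi)\leq-\frac32(3-\alpha)S+\Big(3\alpha+\frac94\Big)\frac{N^2}{M}<0
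\]
for small $\lambda$. This contradiction proves (iii).

\section{Conclusion}

We have shown that Eq.~(\ref{main}) admits no collapse and that the VK criterion is valid for its ground states. There is no L\'{e}vy index below which stable 3D solitons disappear. For every $0<\alpha<2$ all ground states with $\lambda$ near one are orbitally stable, and for sufficiently small $\alpha$ this holds on the entire interval $0<\lambda<1$. For $\alpha\geq1$ the ground states with small $\lambda$ are linearly unstable. The infimum of the indices at which linearly unstable ground states occur is therefore positive and at most one.

For $\alpha=1.2$ and $\alpha=1.9$, these results confirm the numerical picture of Ref.~\cite{LC} at both ends of the family, except that the instability cannot lead to blow-up. Equation (\ref{window}) also gives stable solitons far from saturation, including some with $\lambda<0.29$ and $\lambda<0.39$, respectively.

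We have not evaluated $\varepsilon_0$. Nor have we proved that the ground state is unique, or that stability changes only once along the family. These questions, and the exact index at which unstable solitons first appear, remain open.

\section*{Data availability}
The work is analytical and involves no numerical data.

\end{document}
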